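\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[centering,includehead,width=14cm,height=22.5cm]{geometry}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\DR}{DR}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mct}{\mathcal{M}^{\mathrm{ct}}_{g,n}}
\newcommand{\vir}{\mathrm{vir}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

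\title{Refined broccoli invariants with arbitrary descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the refined broccoli invariants of G\"ottsche and Schroeter to all descendant insertions. Every end of a rational plane tropical curve may carry any power of its Psi-class, and the incidence conditions may be given by any tropical cycle. In particular a marking may be constrained to a point, to a tropical curve, or not at all. We give explicit vertex multiplicities and show that the resulting count is independent of the position of the conditions. It specializes to the tropical descendant invariant for $y=1$, and it equals the generating series of the corresponding logarithmic Gromov--Witten invariants with a $\lambda_g$ insertion. We also prove a uniqueness statement for the multiplicities and describe an obstruction in genus one.
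\end{abstract}

\maketitle

\section{Introduction}

The refined tropical curve counts of Block and G\"ottsche \cite{BG16} are obtained by replacing the multiplicity $a$ of each $3$-valent vertex of a plane tropical curve by the quantum number $[a]_y=(y^{a/2}-y^{-a/2})/(y^{1/2}-y^{-1/2})$. They do not depend on the points through which the curves pass \cite{IM13}. G\"ottsche and Schroeter \cite{GS19} found such a refinement also for rational curves which have a vertex at some of the given points. Their main theorem says that this \emph{refined broccoli invariant} is again independent of the points. At $y=-1$ it gives the broccoli invariant, and at $y=1$ the tropical descendant invariant $\langle\tau_0(pt)^r\tau_1(pt)^s\rangle$.

This theorem has since been generalized in two directions. Blechman and Shustin \cite{BS19} proved it for arbitrary insertions $\tau_k(pt)$, see also Mandel \cite{Man21}. Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU} then identified these counts with generating series of logarithmic Gromov--Witten invariants, in the spirit of Bousseau's theorem \cite{Bou19}. Versions in positive genus are due to Schroeter and Shustin \cite{SS18}, Shustin and Sinichkin \cite{ShSi24,ShSi26}, and M\'evel \cite{Mev}.

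In all of these works a Psi-class comes together with a point condition. Without refinement this restriction is not needed. Products of tropical Psi-classes are balanced \cite{KM09}, so they can be intersected with arbitrary conditions, and they compute logarithmic Gromov--Witten invariants \cite{Gro18,MRu20}. Psi-classes with line conditions, which are the ones related to tangency, were studied by Blomme and Markwig \cite{BM}. To our knowledge no refinement of these \emph{non-stationary} invariants has been given. There are two difficulties. The lattice index with which a curve is counted is no longer a product over the vertices. Moreover several markings can lie on the same vertex, and no refined multiplicity was available for such a vertex.

In this paper we refine all rational descendant invariants. We keep the lattice index as it is, and multiply it by a product of \emph{refined vertex multiplicities} (Definition \ref{def-vertex}), which are functions of $u=\log y$. For a $3$-valent vertex the factor is $(y^{a/2}-y^{-a/2})/(ua)$. In general it is a sum over the cyclic orders of the adjacent edges and over the triangulations of the polygons formed by their direction vectors. Our main result (Theorem \ref{thm-invariance}) is that the resulting count $N_{\Delta,k}(Z)$ is an invariant for every degree $\Delta$, every choice $k$ of Psi-powers at the contracted and non-contracted ends, and every tropical cycle $Z$ of conditions. A substitution turns it into a symmetric Laurent polynomial in $y^{1/2}$, whose value at $y=1$ is the tropical descendant invariant. For point conditions we recover the theorems of G\"ottsche--Schroeter and Blechman--Shustin (Lemma \ref{lem-special}).

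If Psi-classes occur only at the markings, the multiplicities are forced by invariance (Corollary \ref{cor-unique}), and we give a formula for them without denominators (Theorem \ref{thm-marked}). Finally we show that
\[
 N_{\Delta,k}(Z_\gamma)=\sum_{g\ge0}u^{2g}\int_{[\calM_g]^{\vir}}\lambda_g\,\psi_1^{k_1}\cdots\psi_n^{k_n}\,\ev^*\gamma ,
\]
where $\calM_g$ is the space of stable logarithmic maps to the toric surface and $Z_\gamma$ is the tropical cycle of an arbitrary class $\gamma$ (Theorem \ref{thm-corr}). This extends \cite[Theorem A]{KSU} from stationary to arbitrary insertions. On the way we evaluate the quadratic double ramification integrals with any monomial in the Psi-classes (Lemma \ref{lem-hodge}); a power of a single Psi-class was treated in \cite{BR21,KSU}.

Some of our tools are adapted from other work. Sums over cyclic orders weighted by area appear in \cite{Man21,KSU}. Our sum over triangulations is Brion's localization formula \cite{Bri96} for the secondary fan \cite{GKZ94}, applied to polygons which need not be convex. The relation on which the proof of invariance rests is modeled on a formula of Buryak, Shadrin, Spitz and Zvonkine \cite{BSSZ15}.

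Like \cite{GS19}, we count only rational tropical curves. In Remark \ref{rem-genus} we show that our results, in their full generality, have no analogue in genus one with multiplicities of the same kind.

\section{Preliminaries and reminder}

\subsection{Marked curves and their conditions}\label{sub-curves}

Let $n\ge3$ and let $\Delta=(v_1,\dots,v_n)$ be a tuple of vectors in $\ZZ^2$ with sum $0$. A \emph{curve of degree $\Delta$} is a pair $C=(\Gamma,h)$. Here $\Gamma$ is a metric tree with $n$ labeled unbounded edges, the \emph{ends}, whose vertices have valence at least $3$. The map $h:\Gamma\to\RR^2$ is continuous, affine on the edges, balanced at the vertices, and has outgoing direction vector $v_i$ on the $i$-th end. We allow $v_i=0$, and such an end is called a \emph{marking}. A \emph{flag} is a vertex together with an adjacent edge. Markings count towards the valence.

The \emph{type} $\alpha$ of $C$ is the labeled tree without its metric. The curves of type $\alpha$ form a cone $M^\alpha$, whose coordinates are the position of one vertex and the lengths of the bounded edges. These coordinates define a lattice $\Lambda_\alpha$. The positions of the ends give the \emph{evaluation map}
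\[
 \ev:\overline{M^\alpha}\longrightarrow E=\prod_{i=1}^n\RR^2/\RR v_i .
\]
Let $\Lambda\subset E$ be the image of $(\ZZ^2)^n$. For a rational polyhedron $\tau\subset E$ let $\Lambda_\tau\subset\Lambda$ be the lattice of vectors parallel to $\tau$.

\begin{definition}[Descendant curves]
Let $k\in\NN^n$ with $|k|=\sum k_i\le n-3$. The \emph{exponent} of a flag is $k_i$ if its edge is the $i$-th end, and $0$ if its edge is bounded. We speak of a \emph{$k$-curve}, and of a \emph{$k$-type}, if the valence of every vertex is $3$ plus the sum of the exponents of its flags.
\end{definition}

For a $k$-type $\alpha$ the dimension of $M^\alpha$ is $D=n-1-|k|$.

\begin{definition}[Conditions in general position]\label{def-cond}
A \emph{condition} is a tropical cycle $Z\subset E$ of codimension $D$, that is, a balanced rational polyhedral complex with weights $w(\tau)$ on its facets. It is in \emph{general position} if the following holds for all $k$-types $\alpha$ and all $C\in\overline{M^\alpha}$ with $\ev(C)\in Z$: the curve $C$ lies in $M^\alpha$, the point $\ev(C)$ lies in the relative interior of a facet $\tau$, and $\ev(\Lambda_\alpha)+\Lambda_\tau$ has finite index in $\Lambda$. We then put
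\[
 \ind(C,Z)=w(\tau)\,[\Lambda:\ev(\Lambda_\alpha)+\Lambda_\tau].
\]
\end{definition}

A generic translate of any condition is in general position, and then only finitely many $k$-curves satisfy it. The main examples are products $Z=\prod Z_i$. For a marking, $Z_i$ is a point, a plane tropical curve, or $\RR^2$. For any other end it is a point (a \emph{fixed end}) or all of $\RR^2/\RR v_i$.

Give a vertex with exponents $k_1,\dots,k_q$ the weight
\begin{equation}\label{eq-multinomial}
 \frac{(q-3)!}{k_1!\cdots k_q!}.
\end{equation}
The \emph{tropical descendant invariant} is the number of $k$-curves $C$ with $\ev(C)\in Z$, each counted with $\ind(C,Z)$ times the product of these weights. By \cite{KM09} it is the degree of $\prod\psi_i^{k_i}\cdot\ev^*Z$.

We will use the following fact from tropical intersection theory \cite{AR10,JY16,AHR16}. Let $\omega$ and $Z$ be tropical cycles of complementary dimensions in $E$. Count the intersection points of $\omega$ with a generic translate of $Z$, each with the product of the two weights and the lattice index. The result $\deg(\omega\cdot Z)$ does not depend on the translate, and it depends on $Z$ only through its recession fan.

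\subsection{Refined broccoli invariants}\label{sub-broccoli}

Suppose that every marking is constrained to a point, and that the other ends have $k_i=0$. Let $F$ be the set of fixed ends, and let $w_j$ be the lattice length of $v_j$. In general position no vertex has two markings. The unmarked vertices are $3$-valent, and we have the well-known formula (see \cite{MR09,BGM12})
\begin{equation}\label{eq-index}
 \ind(C,Z)=\prod_{j\in F}w_j^{-1}\prod_{V\text{ unmarked}}a_V .
\end{equation}
Here $a_V=|v\wedge v'|$ for the direction vectors $v,v'$ of two of the three non-contracted edges at $V$, and $\wedge$ denotes the determinant.

If moreover all $k_i\le1$, these $k$-curves are the unoriented refined broccoli curves of \cite{GS19}. There an unmarked vertex counts $[a_V]_y$, a vertex with a marking of exponent $0$ counts $1$, and a vertex with a marking of exponent $1$ counts
\[
 \frac{y^{a_V/2}+y^{-a_V/2}}{y^{1/2}+y^{-1/2}} .
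\]
Up to a factor depending only on $\Delta$ and $F$, the sum over all curves of the products of these multiplicities is the refined broccoli invariant.

\begin{notation}\label{not-ring}
We write $y^{1/2}=e^{u/2}$ and $z=y^{1/2}-y^{-1/2}$, and we put
\[
 S(a)=\frac{y^{a/2}-y^{-a/2}}{ua},\qquad S(0)=1,\qquad \calR=\QQ[y^{\pm1/2},u,z/u].
\]
The elements of $\calR$ are entire functions of $u$. Since $u$ and $y^{1/2}$ are algebraically independent, we can substitute $z$ for $u$ and keep $y^{1/2}$. This gives a homomorphism $\calR\to\QQ[y^{\pm1/2}]$, $f\mapsto\widetilde f$. The value of $\widetilde f$ at $y^{1/2}=1$ is the value of $f$ at $u=0$. If $f$ is even in $u$, then $\widetilde f$ is symmetric under $y^{1/2}\mapsto y^{-1/2}$.
\end{notation}

\section{Refined descendant curves and their count}

Until Subsection \ref{sub-count} we study a single vertex. Thus $n\ge3$ is arbitrary, and $v=(v_1,\dots,v_n)$ is a tuple of real vectors with sum $0$. We write $v_I=\sum_{i\in I}v_i$. We call $v$ \emph{generic} if $v_I\wedge v_J\ne0$ for all disjoint non-empty $I,J$ with $|I|+|J|<n$.

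\subsection{Polygons and their triangulations}

A \emph{polygon} is a tuple $p=(p_0,\dots,p_{n-1})$ of points in $\RR^2$, with indices taken modulo $n$. It need not be convex or simple. Its \emph{sides} are $v_j=p_j-p_{j-1}$ for $j=1,\dots,n$. We put
\[
 [abc]=(p_b-p_a)\wedge(p_c-p_a),\qquad A(p)=\sum_j p_{j-1}\wedge p_j ,
\]
and we assume that no three of the points are collinear. A \emph{triangulation} $T$ is a triangulation of the abstract $n$-gon by diagonals. For a triangle $V=(a<b<c)$ we write $[V]=[abc]$. Then $\sum_{V\in T}[V]=A(p)$.

We attach a variable $\eta_j$ to each point $p_j$. For a triangle $V$ let $\nu_V$ be the affine function on $\RR^2$ with $\nu_V(p_j)=\eta_j$ at the three corners of $V$. We write its linear part as $\xi\mapsto x_V\wedge\xi$. Let $e=(b<c)$ be a diagonal of $T$ with adjacent triangles $V$ and $V'$, where $V'$ lies in the part with sides $I=\{b+1,\dots,c\}$. Since $\nu_V$ and $\nu_{V'}$ agree at $p_b$ and $p_c$, there is a linear form $\ell_e$ in $\eta$ with
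\begin{equation}\label{eq-jump}
 \nu_{V'}(\xi)-\nu_V(\xi)=\ell_e\,(p_c-p_b)\wedge(\xi-p_b),\qquad x_{V'}-x_V=\ell_e\,v_I .
\end{equation}
The second equation is unchanged if we exchange $(V',I)$ with $(V,I^c)$. One should think of the $x_V$ as the vertices and of the $\ell_e$ as the signed edge lengths of a curve dual to $T$.

For a quadrilateral $a<b<c<d$ let $Q=[bcd]\eta_a-[acd]\eta_b+[abd]\eta_c-[abc]\eta_d$. Evaluating \eqref{eq-jump} at $p_d$, respectively $p_a$, we find for its two triangulations
\begin{equation}\label{eq-flip}
 [abc]\,[acd]\,\ell_{(a,c)}=Q,\qquad [abd]\,[bcd]\,\ell_{(b,d)}=-Q .
\end{equation}
On the hyperplane $Q=0$ the affine functions of all four triangles coincide.

A \emph{piecewise polynomial} of degree $r$ is a family $f=(f_T)$ of homogeneous polynomials of degree $r$ in $\eta$, such that $f_T=f_{T'}$ on $Q=0$ whenever $T$ and $T'$ differ by a flip in the quadrilateral of $Q$. We write $f\equiv f'$ if $f-f'$ lies in the ideal generated by the $\eta_j$ in the ring of piecewise polynomials. We define
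\[
 \langle f\rangle_p=\sum_T\frac{f_T}{\prod_{V\in T}[V]\,\prod_{e\in T}\ell_e},
\]
where $e$ runs over the diagonals of $T$. This is unchanged by translations and cyclic renumberings of $p$.

\begin{lemma}[Localization]\label{lem-loc}
If $f$ has degree $r$, then $\langle f\rangle_p$ is a homogeneous polynomial in $\eta$ of degree $r-n+3$. In particular it vanishes for $r<n-3$. For $r=n-3$ it is a number, and this number is $0$ if $f\equiv0$.
\end{lemma}

\begin{proof}
The forms $Q$ of different quadrilaterals are not proportional, so all summands have at most simple poles. The summands with a pole along a given hyperplane $Q=0$ come in pairs $T,T'$ related by a flip. On this hyperplane $f_T=f_{T'}$, and each common diagonal has the same $\ell_e$ in $T$ and in $T'$. By \eqref{eq-flip} the two residues cancel. So $\langle f\rangle_p$ is a polynomial, and its degree is as stated. The last claim follows from $\langle\eta_jf\rangle_p=\eta_j\langle f\rangle_p$.
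\end{proof}

Let $I$ be a cyclic interval of sides with $2\le|I|\le n-2$, cut off by the diagonal $e$. We put $\delta_I=\ell_e$ if $e\in T$, and $\delta_I=0$ otherwise. This is a piecewise polynomial of degree $1$. The diagonal cuts $p$ into two polygons $p'$ and $p''$, and the triangulations containing $e$ are the pairs of triangulations of $p'$ and $p''$. Hence, for piecewise polynomials $f'$ on $p'$ and $f''$ on $p''$,
\begin{equation}\label{eq-product}
 \langle\delta_If'f''\rangle_p=\langle f'\rangle_{p'}\,\langle f''\rangle_{p''},\qquad A(p)=A(p')+A(p'').
\end{equation}

Next let $x_j=x_V$, where $V$ is the triangle containing the side $j$. Its coordinates are piecewise polynomials of degree $1$, and $x_j\wedge v_j=\eta_j-\eta_{j-1}\equiv0$. Let $t_j$ be the image of $x_j$ under a linear form which sends $v_j$ to $1$. Then $x_j\equiv t_jv_j$, and up to $\equiv$ the function $t_j$ does not depend on the linear form. Summing \eqref{eq-jump} along the path of triangles from side $j$ to side $i$ we get
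\begin{equation}\label{eq-path}
 t_iv_i-t_jv_j\equiv x_i-x_j=\sum_{I:\,i\in I,\ j\notin I}\delta_I\,v_I .
\end{equation}

\subsection{Refined vertex multiplicities}

For a cyclic order $\sigma$ of $\{1,\dots,n\}$ let $p_\sigma$ be the polygon whose sides are the $v_i$ in this order. The sides keep their labels.

\begin{definition}[Refined vertex multiplicity]\label{def-vertex}
Let $v$ be generic, and let $k\in\NN^n$ with $|k|=n-3$. We define
\[
 m(v;k)=u^{2-n}\sum_\sigma y^{A(p_\sigma)/2}\,\big\langle t_1^{k_1}\cdots t_n^{k_n}\big\rangle_{p_\sigma},
\]
where the sum is taken over all $(n-1)!$ cyclic orders. For non-generic $v$ we define $m(v;k)$ by continuity, which is possible by Lemma \ref{lem-prop} below. We put $m(v;k)=0$ if $|k|\ne n-3$ or if some $k_i$ is negative.
\end{definition}

The multiplicity is symmetric in the pairs $(v_i,k_i)$. For $n=3$ it equals $S(v_1\wedge v_2)$. For $2\le|I|\le n-2$ we write
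\[
 m_I(v;k)=m\big((v_i)_{i\in I},-v_I;\ (k_i)_{i\in I},0\big).
\]
So $m_I$ and $m_{I^c}$ are the multiplicities of the two vertices which arise when we separate $I$ from $I^c$ by a new edge. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$.

\begin{lemma}[Splitting relation]\label{lem-split}
Let $v$ be generic, $k\in\NN^n$ with $|k|=n-4$, and $i\ne j$. Then
\begin{equation}\label{eq-split}
 m(v;k+e_i)\,v_i-m(v;k+e_j)\,v_j=\sum_{\substack{i\in I,\ j\notin I\\ 2\le|I|\le n-2}}m_I(v;k)\,m_{I^c}(v;k)\,v_I .
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq-path} for $p_\sigma$ by $\prod t_l^{k_l}$, and apply Lemma \ref{lem-loc} and \eqref{eq-product}. Then multiply by $u^{2-n}y^{A(p_\sigma)/2}$ and sum over $\sigma$. The cyclic orders in which a given set $I$ is an interval correspond bijectively to the pairs of cyclic orders at the two new vertices. Finally $u^{2-n}=u^{2-(|I|+1)}\,u^{2-(|I^c|+1)}$.
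\end{proof}

Taking the determinant with $v_j$ gives the recursion
\begin{equation}\label{eq-rec}
 (v_i\wedge v_j)\,m(v;k+e_i)=\sum_I(v_I\wedge v_j)\,m_I(v;k)\,m_{I^c}(v;k).
\end{equation}
For generic $v$ it determines all multiplicities from the case $n=3$.

\begin{lemma}[Properties of the vertex multiplicity]\label{lem-prop}\leavevmode
\begin{itemize}
\item[(a)] The function $m(v;k)$ extends to an entire function of $v$ and $u$. Hence \eqref{eq-split} holds for all $v$. The coefficient of $u^r$ in $m(v;k)$ is a homogeneous polynomial in $v$ of degree $2r$ with rational coefficients.
\item[(b)] We have the string equation $m(v,0;k,0)=\sum_l m(v;k-e_l)$.
\item[(c)] For $u=0$, and also for $v=0$, the multiplicity is given by \eqref{eq-multinomial}.
\item[(d)] If all $v_i$ are integral, then $m(v;k)$ lies in $\calR$ and is even in $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Definition \ref{def-vertex} gives a meromorphic function of complex $v$ and $u$, which is entire for $n=3$. Let $n\ge4$, and choose $i$ with $k_i>0$ and two further indices $j,l$. By \eqref{eq-rec} and induction, $(v_i\wedge v_j)\,m(v;k)$ and $(v_i\wedge v_l)\,m(v;k)$ are entire. The vectors $v_i,v_j,v_l$ are independent variables, so the two determinants are coprime. Thus $m(v;k)$ is holomorphic outside a set of codimension $2$, and hence everywhere.

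If we multiply $v$ by $c$, then $A$ and all $[V]$ are multiplied by $c^2$, and all $\ell_e$ and $t_j$ by $c^{-2}$. So this has the same effect on $m(v;k)$ as multiplying $u$ by $c^2$. This proves the last statement.

(b) We use induction on $n$, and we may assume that $v$ is generic and $|k|=n-2$. Denote the right hand side by $m^-(k)$. Write $k=k'+e_i$ with $k'\in\NN^n$, choose $j\ne i$, and consider the right hand side of \eqref{eq-split} for $(v,0;k',0)$.

The splitting in which the new flag is alone with $i$ contributes $m(v;k')v_i$ if $k'_i=0$, and $0$ otherwise. The one in which it is alone with $j$ contributes $-m(v;k')v_j$ if $k'_j=0$, and $0$ otherwise. All other splittings arise from a splitting of $v$ by adding the new flag to one of the two sides. By induction, and by \eqref{eq-split} for $(v;k'-e_l)$, they contribute
\[
 \sum_{l:\,k'_l>0}\big(m(v;k'-e_l+e_i)\,v_i-m(v;k'-e_l+e_j)\,v_j\big).
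\]
The total is $m^-(k'+e_i)v_i-m^-(k'+e_j)v_j$. Now compare the coefficients of $v_i$.

(c) By (a) the two values agree. For $v=0$ and $n\ge4$ some exponent is $0$, and (b) is the usual recursion for the multinomial coefficients.

(d) By \eqref{eq-rec} and induction, $m(v;k)$ is a linear combination of products of functions $S(v_I\wedge v_J)$. The coefficients are rational functions of $v$ over $\QQ$, whose denominators do not vanish for generic $v$. In particular $m(v;k)$ is even in $u$. For integral $v$ we choose a generic integral $v'$, evaluate this expression at $v+\varepsilon v'$, and take the constant term in $\varepsilon$. This expresses $m(v;k)$ as a polynomial over $\QQ$ in the derivatives $S^{(r)}(a)$ with $a\in\ZZ$. These lie in $\calR$. Indeed, $S^{(r)}(0)\in\QQ[u]$, and for $a\ne0$ the function $aS(a)=(y^{a/2}-y^{-a/2})/u$ and all its derivatives take values in $\calR$.
\end{proof}

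\subsection{Vertices with markings}

If Psi-classes occur only at markings, every vertex has the following form. It has $n$ flags of exponent $0$ with directions $v_1,\dots,v_n$, and $s\ge0$ markings with exponents $l_1,\dots,l_s\ge1$. We write $m(v\,|\,l)$ for its multiplicity. It is $0$ unless $\sum(l_i-1)=n-3$, which implies $n\ge3$.

Let $s\ge1$ and $\sum(l_i-1)=n-4$. We apply \eqref{eq-rec} to the first marking and the flag $v_n$, and obtain
\begin{equation}\label{eq-wall}
 \sum_{I,B}(v_I\wedge v_n)\;m\big((v_i)_{i\in I},-v_I\,\big|\,(l_i)_{i\in B}\big)\;m\big((v_i)_{i\notin I},v_I\,\big|\,(l_i)_{i\notin B}\big)=0 .
\end{equation}
Here $I\subset\{1,\dots,n-1\}$ with $2\le|I|\le n-2$, and $1\in B\subset\{1,\dots,s\}$. The next lemma shows that this relation characterizes $m$. A uniqueness argument of similar flavor is used in \cite{BR21}.

\begin{lemma}[Characterization]\label{lem-unique}
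For all $n$ and $l$ with $\sum(l_i-1)=n-3$ let $m'(v\,|\,l)\in\QQ[v][[u]]$ be symmetric in the $v_i$ and in the $l_i$, and put $m'=0$ in all other cases. Assume that $m'$ satisfies \eqref{eq-wall}, and that it agrees with $m$ for $s=0$ and for $v=0$. Then $m'=m$.
\end{lemma}

\begin{proof}
We use induction on $s$. Let $s\ge1$ and suppose that $m'(v\,|\,l)\ne m(v\,|\,l)$. Let $G(v_1,\dots,v_{n-1})$ be the lowest non-zero coefficient in $u$ of the difference, with $v_n$ eliminated. It is a symmetric polynomial with $G(0)=0$. So its degree $q$ in any one of the vectors is at least $1$.

Now let $v_1,\dots,v_n$ be arbitrary and $v_{n+1}=-v_1-\dots-v_n$. Subtract the relations \eqref{eq-wall} for $m'$ and $m$ with these $n+1$ directions. By induction only the terms with $B=\{1,\dots,s\}$ remain. In these the second vertex is $3$-valent, so $I^c=\{j,n+1\}$ for some $j$. Since $S(a)=1+O(u)$, we get
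\[
 \sum_{j=1}^n(v_j\wedge v_{n+1})\,G(v_1,\dots,\widehat{v_j},\dots,v_n)=0 .
\]
Take the part of degree $q+1$ in $v_n$. The term $j=n$ does not contribute, so
\[
 \sum_{j=1}^{n-1}(v_j\wedge v_n)\,G_q(v_1,\dots,\widehat{v_j},\dots,v_{n-1};v_n)=0 ,
\]
where $G_q\neq0$ is the part of $G$ of degree $q$ in its last argument. Fix $v_n\ne0$ and a vector $w$ with $w\wedge v_n\ne0$. Putting $v_{r+1}=\dots=v_{n-1}=w$ shows, by induction on $r=0,\dots,n-2$, that $G_q(v_1,\dots,v_r,w,\dots,w;v_n)=0$. For $r=n-2$ this says $G_q=0$, a contradiction.
\end{proof}

To write down a solution of \eqref{eq-wall} we need more piecewise polynomials. For a triangle $V=(a<b<c)$ and $r\ge0$ let
\[
 K_r(V)=\int_V\frac{\nu_V^r}{r!}\,d\xi_1d\xi_2=\frac{[V]}{(r+2)!}\sum_{r_1+r_2+r_3=r}\eta_a^{r_1}\eta_b^{r_2}\eta_c^{r_3},
\]
where we integrate over the oriented triangle $(p_a,p_b,p_c)$. The sum $K_r=\sum_{V\in T}K_r(V)$ is a piecewise polynomial of degree $r$. Indeed, on $Q=0$ the two triangulations of the quadrilateral integrate the same polynomial over chains with the same boundary. If $T$ contains the diagonal cutting off $I$, we denote by $K_r^I$ the sum over the triangles in the part with sides $I$.

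\begin{lemma}[Two consequences of Stokes' theorem]\label{lem-stokes}
We have
\begin{align}
 \sum_{I:\,n\notin I}(v_I\wedge v_n)\,\delta_IK_r^I&\equiv0 &&(r\ge0),\label{eq-stokes1}\\
 \sum_{0<b<c}[0bc]\,\delta_IK_{r-1}^I&\equiv(r+2)K_r &&(r\ge1).\label{eq-stokes2}
\end{align}
The first sum runs over cyclic intervals. The second runs over diagonals $(b,c)$, with $I=\{b+1,\dots,c\}$.
\end{lemma}

\begin{proof}
Let $\theta$ be a polynomial $1$-form on $\RR^2$ and $q\ge1$. In $\sum_V\int_Vd(\nu_V^q\theta)$ the boundary integrals along the diagonals cancel, and those along the sides do not depend on $T$. So this sum is a polynomial in $\eta$ of degree $q$, and hence it is $\equiv0$.

For constant $\theta$ and $q=r+1$ we obtain $\sum_VK_r(V)\,x_V\equiv0$. By \eqref{eq-jump} the left hand side of \eqref{eq-stokes1} equals $\sum_VK_r(V)\,(x_V-x_n)\wedge v_n$. Since $x_n\wedge v_n\equiv0$, this proves \eqref{eq-stokes1}.

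For $\theta=\det(\xi-p_0,d\xi)$ we have $d(\nu^r\theta)=\big((r+2)\nu^r-r\,\nu(p_0)\nu^{r-1}\big)d\xi_1d\xi_2$ for every affine function $\nu$. Therefore $(r+2)K_r\equiv\sum_V\nu_V(p_0)K_{r-1}(V)$. Walking to $V$ from a triangle with corner $p_0$ and using \eqref{eq-jump}, we get $\nu_V(p_0)=\eta_0+\sum[0bc]\,\ell_{(b,c)}$. Here the sum runs over the diagonals of $T$ with $0<b<c$ which separate $V$ from $p_0$. This proves \eqref{eq-stokes2}.
\end{proof}

For $r_1+\dots+r_s=n-3$ we put $\mu(p;r_1,\dots,r_s)=\langle K_{r_1}\cdots K_{r_s}\rangle_p$.

\begin{lemma}[Polynomiality]\label{lem-mu}
For $s\ge1$ the function $\mu(p;r_1,\dots,r_s)$ is a homogeneous polynomial in $p$ of degree $2s-2$. Moreover
\[
 \mu(p;n-3)=\frac1{(n-1)!},\qquad
 \mu(p;r_1,r_2)=\frac1{(r_1+2)!\,(r_2+2)!}\sum_{\substack{0\le a<b<c<n\\ a+c-b=r_1+1}}[abc].
\]
\end{lemma}

\begin{proof}
For $n=3$ all claims follow from $K_0=A(p)/2$. For $n\ge4$ every triangle is adjacent to a diagonal. So by \eqref{eq-flip} each summand of $\mu$ is a polynomial in $p$ and $\eta$ divided by a product of forms $Q$. But $\mu$ does not depend on $\eta$. An irreducible factor of its denominator would therefore divide all four coefficients of some $Q$, and these are coprime. Thus $\mu$ is a polynomial. Its degree follows by scaling $p$.

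Apply $\langle\ \rangle_p$ to \eqref{eq-stokes2} with $r=n-3$. By \eqref{eq-product} and Lemma \ref{lem-loc} a term vanishes unless the part containing $p_0$ is a triangle, that is, $(b,c)=(1,n-1)$. For this triangle $\langle1\rangle=1/[0bc]$. So $(n-1)\,\mu(p;n-3)=\mu(p';n-4)$ with $p'=(p_1,\dots,p_{n-1})$, and the first formula follows.

For $r_1=0$ the second formula follows from the first, because $2K_0=\sum_b[0,b,b+1]$. For $r_1\ge1$ we multiply \eqref{eq-stokes2} for $r=r_1$ by $K_{r_2}=K_{r_2}^I+K_{r_2}^{I^c}$ and get in the same way
\[
 (r_1+2)\,\mu(p;r_1,r_2)=\mu(p';r_1-1,r_2)+\sum_{b>0,\ c-b=r_1+1}\frac{[0bc]}{(r_1+1)!\,(r_2+2)!}.
\]
The claim follows by induction on $r_1$.
\end{proof}

\begin{theorem}[Multiplicity of a vertex with markings]\label{thm-marked}
Let $\sum(l_i-1)=n-3$. For $B\subset\{1,\dots,s\}$ put $r_B=\sum_{i\in B}(l_i-1)$ and $c_B=(\sum_{i\in B}l_i)!/\prod_{i\in B}l_i!$. If $s\ge1$, then for all $v$
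\begin{equation}\label{eq-marked}
 m(v\,|\,l)=\sum_\pi u^{|\pi|-1}\Big(\prod_{B\in\pi}c_B\Big)\sum_\sigma y^{A(p_\sigma)/2}\,\mu\big(p_\sigma;(r_B)_{B\in\pi}\big).
\end{equation}
Here $\pi$ runs over the partitions of the set $\{1,\dots,s\}$, $|\pi|$ is the number of blocks, and $\sigma$ runs over the cyclic orders of $v_1,\dots,v_n$.
\end{theorem}

\begin{proof}
Let $m'$ be the right hand side. We check the hypotheses of Lemma \ref{lem-unique}. For $s=0$ the empty partition gives $m'=S(v_1\wedge v_2)$. For $s\ge1$ Lemma \ref{lem-mu} shows that $m'\in\QQ[v][[u]]$, and that at $v=0$ only the partition with one block contributes. Its contribution is $c_{\{1,\dots,s\}}$, which is \eqref{eq-multinomial}.

It remains to prove \eqref{eq-wall} for $m'$, and we may assume that $v$ is generic. Fix $\pi$ and $\sigma$, and let $B_1$ be the block containing $1$. Multiply \eqref{eq-stokes1} for $r=r_{B_1}$ by the factors $K_{r_B}=K_{r_B}^I+K_{r_B}^{I^c}$ of the other blocks. The result has degree $n-3$, so $\langle\ \rangle_{p_\sigma}$ sends it to $0$. Expanding by \eqref{eq-product}, we get a sum over the intervals $I$ and over all ways to distribute the blocks to the two parts, with $B_1$ in the part of $I$. Now multiply by $u^{|\pi|-2}y^{A(p_\sigma)/2}\prod c_B$ and sum over $\pi$ and $\sigma$. As in the proof of Lemma \ref{lem-split}, this gives \eqref{eq-wall}.
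\end{proof}

\begin{example}[One or two markings]\label{ex-two}
For one marking we obtain
\begin{equation}\label{eq-theta}
 m(v\,|\,n-2)=\Theta(v):=\frac1{(n-1)!}\sum_\sigma y^{A(p_\sigma)/2}.
\end{equation}
By \cite[Section 1]{KSU} this is the multiplicity of Blechman and Shustin, up to a factor depending only on $n$. For two markings, with $l_1+l_2=n-1$, we obtain
\[
 m(v\,|\,l_1,l_2)=\binom{n-1}{l_1}\Theta(v)+\frac{u}{(l_1+1)!\,(l_2+1)!}\sum_\sigma y^{A(p_\sigma)/2}\sum_{\substack{a<b<c\\ a+c-b=l_1}}[abc],
\]
where $[abc]$ is computed in $p_\sigma$. For $n=3$ and $a=v_1\wedge v_2$ this means
\begin{equation}\label{eq-small}
 m(v\,|\,1)=\cosh\frac{ua}2,\qquad m(v\,|\,1,1)=2\cosh\frac{ua}2+\frac{ua}2\sinh\frac{ua}2 .
\end{equation}
If every marking is constrained to a point or to a curve, then in general position no vertex has more than two markings, and these formulas suffice.
\end{example}

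\subsection{Refined descendant invariants}\label{sub-count}

We return to the notation of Subsection \ref{sub-curves}.

\begin{definition}[Refined descendant invariant]\label{def-count}
Let $C$ be a $k$-curve of type $\alpha$. For a vertex $V$ let $m_V$ be the multiplicity of Definition \ref{def-vertex} for the outgoing directions and the exponents of its flags. Put $m_C=m_\alpha=\prod_Vm_V$. For a condition $Z$ in general position we define
\[
 N_{\Delta,k}(Z)=\sum_C\ind(C,Z)\,m_C\ \in\calR ,
\]
where the sum is taken over all $k$-curves $C$ of degree $\Delta$ with $\ev(C)\in Z$. Its image under the substitution of Notation \ref{not-ring} is denoted by $\widetilde N_{\Delta,k}(Z)$.
\end{definition}

\begin{lemma}[Relationship with known invariants]\label{lem-special}\leavevmode
\begin{itemize}
\item[(a)] $\widetilde N_{\Delta,k}(Z)$ is a symmetric Laurent polynomial in $y^{1/2}$. Its value at $y=1$, which is also the value of $N_{\Delta,k}(Z)$ at $u=0$, is the tropical descendant invariant.
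\item[(b)] In the situation of Subsection \ref{sub-broccoli} we have
\[
 \widetilde N_{\Delta,k}(Z)=\prod_{j\in F}w_j^{-1}\sum_C\ \prod_{V\text{ unmarked}}[a_V]_y\prod_{V\text{ marked}}\Theta(V),
\]
where $\Theta(V)$ is \eqref{eq-theta} for the non-contracted edges at $V$. Up to a factor depending only on $\Delta$, $k$ and $F$, this is the refined broccoli invariant if all $k_i\le1$, and the invariant of \cite{BS19} if $F=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem-prop} (c) and (d). The formula in (b) follows from \eqref{eq-index}, \eqref{eq-theta} and $a\widetilde{S(a)}=[a]_y$. For a marking of exponent $0$ we have $m_V=\Theta(V)=1$, and for exponent $1$ we have $\Theta(V)=(y^{a_V/2}+y^{-a_V/2})/2$.
\end{proof}

\section{Proof of invariance for refined descendant numbers}

The usual proof of invariance moves the conditions across a wall and compares the resolutions of a curve with one overvalent vertex. We treat all conditions at once, by showing that the $k$-curves sweep out a balanced cycle in the evaluation space $E$. The splitting relation is the identity needed for this.

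\begin{theorem}[Invariance of refined descendant invariants]\label{thm-invariance}
Let $\Delta$ be any degree, let $k\in\NN^n$ with $|k|\le n-3$, and let $Z\subset E$ be any tropical cycle of codimension $n-1-|k|$ in general position. Then $N_{\Delta,k}(Z)$ and $\widetilde N_{\Delta,k}(Z)$ depend only on the recession fan of $Z$.

In particular, if $Z$ is a product, they do not depend on the positions of the points and of the fixed ends, and they depend on the constraining tropical curves only through their degrees.
\end{theorem}

\begin{proof}
(1) Let $\beta$ be obtained from a $k$-type by contracting one bounded edge, and let $W$ be the resulting vertex. In this step we denote the directions and exponents of the flags of $W$ by $v'$ and $k'$. The valence of $W$ is $|k'|+4$. Fix a flag $j$ of $W$. The $k$-types whose cones have $M^\beta$ as a facet are among the resolutions $\alpha_I$, in which a new edge separates a set $I$ of flags of $W$ with $j\notin I$ from the other flags. For these $k$-types
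\[
 m_{\alpha_I}=m_I(v';k')\,m_{I^c}(v';k')\prod_{V\ne W}m_V ,
\]
and the right hand side is $0$ if $\alpha_I$ is not a $k$-type.

Let $n_I\in\Lambda_{\alpha_I}$ be the vector which increases the length of the new edge by $1$, while the other lengths and the vertex with the flag $j$ stay fixed. Then $\Lambda_{\alpha_I}=\Lambda_\beta\oplus\ZZ n_I$. We claim that
\begin{equation}\label{eq-balance}
 \sum_I m_{\alpha_I}\,\ev(n_I)\in\ev(\Lambda_\beta)\otimes\calR .
\end{equation}
The vector $\ev(n_I)$ translates the ends behind the flags in $I$ by $v'_I$, and it does not move the other ends. So by \eqref{eq-split} the vector $\sum_Im_Im_{I^c}\ev(n_I)$ translates the ends behind any flag $i$ by
\[
 c_iv'_i-c_jv'_j,\qquad\text{where } c_i=m(v';k'+e_i).
\]
The same displacement can be produced within the type $\beta$. We translate the whole curve by $-c_jv'_j$, and for each flag $i$ on a bounded edge we increase the length of this edge by $c_i$. If the flag $i$ is an end, nothing more is needed, since $c_iv'_i$ is $0$ in $\RR^2/\RR v'_i$. This proves \eqref{eq-balance}.

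(2) Choose a complete rational fan in $E$ such that the images of the cones $\overline{M^\alpha}$ and of their faces are unions of cones. For a $D$-dimensional cone $\rho$ of this fan put
\begin{equation}\label{eq-omega}
 \omega(\rho)=\sum_\alpha m_\alpha\,[\Lambda_\rho:\ev(\Lambda_\alpha)],
\end{equation}
where the sum runs over the $k$-types with $\rho\subset\ev(\overline{M^\alpha})$. For these types $\ev$ is injective on $M^\alpha$.

We show that $\omega$ is balanced at each cone $\rho'$ of dimension $D-1$, by collecting the contributions of the types to the weighted sum of the primitive normal vectors modulo $\RR\rho'$. If $\rho'$ meets the relative interior of $\ev(M^\alpha)$, then $\alpha$ contributes two opposite vectors. If $\rho'$ lies in the image of a facet $\overline{M^\beta}$, and $\alpha=\alpha_I$, then $\alpha$ contributes
\[
 [\Lambda_{\rho'}:\ev(\Lambda_\beta)]\;m_{\alpha_I}\ev(n_I).
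\]
For a resolution of this $\beta$ on which $\ev$ is not injective, the same expression is $0$ modulo $\RR\rho'$. Hence the contributions for each $\beta$ add up to $0$ by \eqref{eq-balance}.

(3) Thus $\omega$ is a tropical cycle with coefficients in the $\QQ$-vector space $\calR$. Since $Z$ is in general position, a small translation of $Z$ does not change $N_{\Delta,k}(Z)$. After a small generic translation, comparing Definition \ref{def-count} with \eqref{eq-omega} gives
\begin{equation}\label{eq-degree}
 N_{\Delta,k}(Z)=\deg(\omega\cdot Z).
\end{equation}
Expanding $\omega$ in a $\QQ$-basis of $\calR$, we conclude by the fact recalled at the end of Subsection \ref{sub-curves}.
\end{proof}

From now on we write $N_{\Delta,k}(Z)$ also for conditions in special position, meaning the value for a generic translate.

\begin{corollary}[Uniqueness of the refinement]\label{cor-unique}
Let $m'(v\,|\,l)\in\QQ[v][[u]]$ be symmetric vertex multiplicities, which equal $S(a)$ for $3$-valent vertices and \eqref{eq-multinomial} for $v=0$. Assume that for all $\Delta$, and all $k$ supported on the markings, the count of Definition \ref{def-count} with $m'$ in place of $m$ is invariant under translations of $Z$. Then $m'=m$.
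\end{corollary}

\begin{proof}
Take integral $v_1,\dots,v_n$ with $v_n\ne0$, and markings with exponents $l_i\ge1$ such that $\sum(l_i-1)=n-4$. Then the $k$-curves have two vertices. Fix the $n$-th end on a line, constrain the first marking to a point off this line, and impose no other condition. The solutions correspond to those pairs $(I,B)$ in \eqref{eq-wall} for which $v_I\wedge v_n$ has a given sign, determined by the side of the line on which the point lies. Their indices are $|v_I\wedge v_n|/w_n$. So invariance implies \eqref{eq-wall} for $m'$ and these $v$, hence for all $v$ by polynomiality. Now apply Lemma \ref{lem-unique}.
\end{proof}

\begin{example}[Two Psi-classes with line conditions]
Let
\[
 \Delta=\big((1,0),(0,1),(0,1),(-1,-2),0,0\big),\qquad k=(0,0,0,0,1,1).
\]
We fix the first end at height $c\ne0$. We constrain the first marking to the horizontal axis and the second to the vertical axis. A $k$-curve has two vertices. One of them is adjacent to the ends $1$ and $j$ for some $j\in\{2,3,4\}$. The first marking has to lie on the other vertex, while the second marking can lie on either one.

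For $c>0$ we have $j=2$ or $j=3$, the index is $1$, and $a=1$ at both vertices. By \eqref{eq-small} the count is
\[
 2\Big(\cosh^2\frac u2+S(1)\Big(2\cosh\frac u2+\frac u2\sinh\frac u2\Big)\Big).
\]
For $c<0$ we have $j=4$, the index is $2$, and the vertices have $a=2$ and $a=0$. The count is $2(\cosh u+2S(2))$. Both expressions equal $y+y^{-1}+2(y-y^{-1})/u$. Note that this would fail without the term $\frac{ua}2\sinh\frac{ua}2$ in \eqref{eq-small}, which is invisible at $y=1$.
\end{example}

\section{Relationship to logarithmic Gromov--Witten invariants}

Write $v_i=(a_i,b_i)\in\ZZ^2$. Let $\DR_g(a)$ and $\DR_g(b)$ be the double ramification cycles on $\Mbar_{g,n}$, let $\lambda_g$ be the top Chern class of the Hodge bundle, and let $\psi^k=\prod\psi_i^{k_i}$. We use the following facts, see \cite[Section 2]{BR21}. The class $\lambda_g$ annihilates all classes which vanish on the locus $\Mct$ of curves of compact type. The class $\lambda_g\DR_g(a)$ is polynomial in $a$. On a boundary stratum of compact type, $\lambda_g$ and $\DR_g(a)$ restrict to the products of the corresponding classes of the components.

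\begin{lemma}[Vertex multiplicities as Hodge integrals]\label{lem-hodge}
For all integral $v$ and all $k\in\NN^n$ we have
\[
 m(v;k)=\sum_{g\ge0}u^{2g}\int_{\Mbar_{g,n}}\lambda_g\DR_g(a)\DR_g(b)\,\psi^k .
\]
\end{lemma}

\begin{proof}
Both sides vanish unless $|k|=n-3$. For $n=3$ the integral is $(v_1\wedge v_2)^{2g}/(2^{2g}(2g+1)!)$ by \cite[Theorem 2.1]{BR21}, so the series is $S(v_1\wedge v_2)$.

For $a_i,a_j\ne0$, \cite[Corollary 2.2]{BSSZ15} expresses $(a_i\psi_i-a_j\psi_j)\DR_g(a)$ as a sum over stable graphs with two vertices. After multiplication by $\lambda_g$ only the graphs with one edge remain, and the formula reads
\[
 (a_i\psi_i-a_j\psi_j)\,\lambda_g\DR_g(a)=\sum_{\substack{i\in I,\ j\notin I\\ g_1+g_2=g}}a_I\,\lambda_g\cdot\DR_{g_1}\big((a_l)_{l\in I},-a_I\big)\boxtimes\DR_{g_2}\big((a_l)_{l\notin I},a_I\big).
\]
Here $a_I=\sum_{l\in I}a_l$, and $\boxtimes$ is the push-forward along the gluing map. Multiply this by $\DR_g(b)\psi^k$ with $|k|=n-4$ and integrate. The terms with $|I|=1$ or $|I^c|=1$ vanish, as they contain a class of degree at least $3g'$ on a space $\Mbar_{g',2}$ of dimension $3g'-1$. We obtain the first coordinate of \eqref{eq-split} for the series of integrals, and the second coordinate follows by exchanging $a$ and $b$. So both sides have coefficients which are polynomial in $v$, and both satisfy \eqref{eq-rec}. Hence they agree by induction on $n$.
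\end{proof}

Now assume that $\Delta$ contains a marking. Let $X$ be a smooth projective toric surface whose fan contains the rays spanned by the non-zero $v_i$. Let $\calM_g$ be the moduli space of stable logarithmic maps of genus $g$ to $X$, relative to the full toric boundary, with contact orders $\Delta$. It has virtual dimension $g-1+n$. It has an evaluation map $\ev:\calM_g\to Y=\prod Y_i$, where $Y_i=X$ for a marking, and $Y_i$ is the toric divisor of $v_i$ otherwise. The fan of $Y$ lies in $E$, so by \cite{FS97} a class $\gamma\in A^D(Y)$ corresponds to a tropical fan cycle $Z_\gamma\subset E$ of codimension $D$. We pull back the classes $\psi_i$ from $\Mbar_{g,n}$. For markings these are the usual cotangent classes \cite[Section 3]{MRu20}.

We need the description of $\calM_g$ which underlies \cite[Theorem B]{RU} (see Sections 1--3 there), but only over $\Mct$. Up to a logarithmic modification, this part of $\calM_g$ is the zero locus of the two Abel--Jacobi sections defined by $a$ and $b$ on a toroidal modification
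\[
 \mathcal B\longrightarrow\Mct\times X ,
\]
where the map to $X$ is the evaluation at a chosen marking. The virtual class is the refined Gysin pull-back of $[\mathcal B]$ along the zero section. On $\Mct$ the same Gysin operation is multiplication by $\DR_g(a)\DR_g(b)$. The cone complex of $\mathcal B$ subdivides the space of maps of degree $\Delta$ from stable metric trees, with genera at the vertices, to $\RR^2$. The map $\ev$ is logarithmic, and its tropicalization is the evaluation map to $E$. Further logarithmic modifications preserve this description and do not change the integrals \cite{AW18}.

\begin{theorem}[Correspondence]\label{thm-corr}
For all $k\in\NN^n$ with $|k|\le n-3$ and all $\gamma\in A^{n-1-|k|}(Y)$ we have
\[
 \sum_{g\ge0}u^{2g}\int_{[\calM_g]^{\vir}}\lambda_g\,\psi^k\,\ev^*\gamma=N_{\Delta,k}(Z_\gamma).
\]
In particular this series is a Laurent polynomial in $u$ and $y^{1/2}$.
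\end{theorem}

\begin{proof}
As in the case of genus $0$ in \cite{Gro18}, we compute the tropical cycle of the push-forward to $Y$. Fix $g$ and work with rational coefficients. Replace $Y$ by a smooth projective toric modification, such that the images of all cones of $\mathcal B$ are unions of cones. Pull this subdivision back to $\calM_g$ and to $\mathcal B$. Then every cone of $\mathcal B$ is mapped onto a cone of the fan of $Y$.

By \cite{FS97}, the class $\ev_*(\lambda_g\psi^k\cap[\calM_g]^{\vir})\in A_D(Y)$ corresponds to the tropical cycle with weights
\[
 \omega_g(\rho)=\int_{[\calM_g]^{\vir}}\lambda_g\,\psi^k\,\ev^*[V(\rho)]
\]
on the $D$-dimensional cones $\rho$, where $V(\rho)$ is the orbit closure, and the integral in the theorem is $\deg(\omega_g\cdot Z_\gamma)$. By \eqref{eq-degree} it suffices to show that $\omega_g(\rho)$ is the coefficient of $u^{2g}$ in \eqref{eq-omega}.

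Because of the factor $\lambda_g$, we only need the restriction to $\Mct$ of the push-forward of $\ev^*[V(\rho)]\cap[\calM_g]^{\vir}$ to $\Mbar_{g,n}$. The class $[V(\rho)]$ is a product of $D$ toric divisors. The pull-backs of their piecewise linear functions define boundary divisors on $\mathcal B$. As cones are mapped onto cones, these divisors meet properly, and their product is
\[
 \sum_\tau[\Lambda_\rho:\ev(\Lambda_\tau)]\,[\mathcal B_\tau].
\]
Here $\tau$ runs over the $D$-dimensional cones of $\mathcal B$ which are mapped onto $\rho$, $\Lambda_\tau$ is the lattice of $\tau$, and $\mathcal B_\tau$ is the closed stratum.

Let $\Gamma$ be the tree of the curves in the interior of $\tau$. It has at least $D-2$ bounded edges. If it has more, then $[\mathcal B_\tau]$ pushes forward to $0$ on $\Mct$ for dimension reasons. If it has exactly $D-2$, then $\mathcal B_\tau$ is mapped birationally onto the closed stratum of $\Gamma$. In this case $\ev$ is injective on the cone of all maps with tree $\Gamma$, and $\tau$ is determined by $\Gamma$ and $\rho$. Injectivity excludes vertices of valence $1$ or $2$, since a contracted edge leading to such a vertex could be stretched, or the vertex could be moved along its edges, without changing $\ev$. So $\Gamma$ is a type $\alpha$ with $\rho\subset\ev(\overline{M^\alpha})$, together with genera $g_V$ of sum $g$. It has no automorphisms, and $\Lambda_\tau=\Lambda_\alpha$.

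The Gysin pull-back commutes with proper push-forward. Therefore
\[
 \omega_g(\rho)=\sum_{\alpha,\,(g_V)}[\Lambda_\rho:\ev(\Lambda_\alpha)]\prod_V\int\lambda_{g_V}\DR_{g_V}(a^V)\DR_{g_V}(b^V)\,\psi^{k^V},
\]
where $a^V$, $b^V$ and $k^V$ are the data of the flags at $V$. The product vanishes unless $\alpha$ is a $k$-type. The claim now follows from Lemma \ref{lem-hodge}.
\end{proof}

\begin{remark}[Conditions on the abstract curve]
The weights $m_\alpha$ are balanced only after pushing forward to $E$, and not on the moduli space itself. For $\Delta=((1,0),(0,1),(-1,0),(0,-1))$ and $k=0$ the three types have the weights $S(1)^2$, $S(1)^2$ and $1$. So Theorem \ref{thm-invariance} does not extend, with these multiplicities, to conditions on cross-ratios.
\end{remark}

\begin{remark}[Positive genus]\label{rem-genus}
By \cite{Bou19}, refined counts of tropical curves of genus one correspond to the insertion $\lambda_{g-1}$ in place of $\lambda_g$. The analogue of Theorem \ref{thm-corr} for this insertion cannot hold with multiplicities which are rational in $u$ and $y^{1/2}$.

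To see this, take $X=\PP^1\times\PP^1$, $\Delta=(0,(1,0),(-1,0))$ and $k=(0,1,0)$, and let $\gamma$ be the point class at the marking. All maps factor through a fiber, and the other direction contributes the factor $(-1)^g\lambda_g$ to the virtual class. So for $g\ge1$ the string equation and Hain's formula (see \cite[Section 2]{BR21}) turn the integral into
\[
 (-1)^g\int_{\Mbar_{g,2}}\lambda_g\lambda_{g-1}\DR_g(1,-1)=\frac{(-1)^g}{2^g\,g!}\int_{\Mbar_{g,2}}\lambda_g\lambda_{g-1}(\psi_1+\psi_2)^g=-\frac{B_{2g}}{2g\,(2g)!}.
\]
Here $B_{2g}$ is the Bernoulli number, and the last integral is evaluated in \cite[Section 3.2]{JPPZ17}. The generating series is $-\log S(1)$, which has a logarithmic singularity at $u=2\pi i$.

This example has a Psi-class at a non-contracted end. We do not decide here whether there is a non-stationary theory in positive genus when Psi-classes occur only at the markings.
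\end{remark}

\end{document}
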